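\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Cn}{\mathbf{C}^n}
\newcommand{\Cs}{\mathbf{C}^{*n}}
\newcommand{\Rn}{\mathbf{R}^n}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Vol}{\operatorname{Vol}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\bf\large TOTAL MONGE--AMP\`ERE MASSES}

\medskip
{\bf\large BY RESCALING}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip0.7cm

{\small {\sc Abstract.} A short proof is given of Rashkovskii's theorem
that the total Monge--Amp\`ere mass of a plurisubharmonic function of
logarithmic growth in $\Cn$ is at most the mass of its indicator, and that
the latter is $n!$ times the volume of a convex set. Both statements come
from one change of variables, $z_k\mapsto z_k^m$. Neither a comparison
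theorem nor the real Monge--Amp\`ere measure of a nonsmooth function is
needed.}

\section{Introduction}

Let $\LL$ be the class of plurisubharmonic functions $u\not\equiv-\infty$
in $\Cn$ such that
\begin{equation}\label{eq:growth}
u(z)\le C_1\log^+|z|+C_2
\end{equation}
for some $C_1,C_2\ge0$ depending on $u$. We write $u\in\LL_*$ if, in
addition, $\Cn$ is exhausted by bounded pseudoconvex domains $\Omega_j$
with $u$ bounded near every $\partial\Omega_j$. Such a function has a
Monge--Amp\`ere measure, and we put
$$
M(u;E)=\int_E(dd^cu)^n,\qquad d^c=(\partial-\bar\partial)/2\pi i .
$$

In \cite{R1}, A.~Rashkovskii estimated $M(u;\Cn)$ through the growth of
$u$ on polydisks with a given center $x\in\Cn$. For $t\in\Rn$, let
\begin{equation}\label{eq:psi}
\psi_{u,x}(t)=\lim_{R\to+\infty}R^{-1}
\max\{u(z):\ |z_k-x_k|\le e^{Rt_k},\ 1\le k\le n\}.
\end{equation}
The {\it indicator} of $u$ at $x$ is the plurisubharmonic function
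$\Psi_{u,x}$ in $\Cn$ equal to $\psi_{u,x}(\log|z_1|,\ldots,\log|z_n|)$
off the coordinate hyperplanes. With $\psi^+=\max\{\psi,0\}$, set
$$
\Theta_{u,x}=\{a\in\Rn:\ \langle a,t\rangle\le\psi_{u,x}^+(t)\quad
\forall t\in\Rn\}.
$$
The main result of \cite{R1} (Theorems 4, 6 and 7 there) is that
\begin{equation}\label{eq:main}
M(u;\Cn)\le M(\Psi_{u,x};\Cn)=n!\,\Vol(\Theta_{u,x})
\qquad\forall u\in\LL_*,\ \forall x\in\Cn .
\end{equation}
It contains Kouchnirenko's bound \cite{K} for the number of zeros of a
polynomial mapping.

The two relations in (\ref{eq:main}) have separate proofs in \cite{R1}.
The inequality rests on a version of B.A.~Taylor's comparison theorem
\cite{T}. The equality uses the maximality of indicators off the unit
torus and the description of the real Monge--Amp\`ere measure of a
nonsmooth convex function \cite{RT}. The shortest later treatments known
to us, \cite[Theorem 3.1]{R2}, \cite[Proposition 2.7]{B} and, for toric
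functions, \cite[\S2]{CGSZ}, keep Taylor's scheme: the majorant is enlarged
so as to grow strictly faster than $u$, the two functions are glued,
Stokes' theorem is applied, and the enlargement is removed.

Here this scheme is replaced by the following observation. If $w$ differs
from an indicator $H$ by a bounded function, then the functions
\begin{equation}\label{eq:wm}
w_m(z)=m^{-1}w(z^m),\qquad z^m=(z_1^m,\ldots,z_n^m),
\end{equation}
tend to $H$ uniformly. They all have the mass of $w$, and this mass
gathers at the unit torus. So all such $w$ have the same mass
(Proposition~\ref{prop:scale}), which can be read off from a smooth one
(Proposition~\ref{prop:vol}). Since $u$ is a decreasing limit of functions
$w$ of this kind, (\ref{eq:main}) follows (Theorems~\ref{theo:bound} and
\ref{theo:main}).

The functions (\ref{eq:wm}) are not new. Their $L^1_{loc}$-convergence to
the indicator is Theorem~2 of \cite{R1}. In \cite[Theorem 5.1]{R2} it is
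combined with scale invariance to get one inequality for a degree that is
linear in $u$, the opposite inequality being taken from the comparison
theorem. Uniform limits of the same type define the canonical metrics on
toric varieties \cite{Z}, \cite{BPS}. The truncation in
Theorem~\ref{theo:bound} and the smooth calculation in
Proposition~\ref{prop:vol} are standard; see \cite{B} and \cite{CGSZ}. What
we have not found in the literature is that rescaling, applied after
truncation, makes the comparison theorem unnecessary. Section~2 recalls,
with proofs, the elementary properties of indicators from \cite{R1} that
are needed.

\section{Indicators as majorants}

Let $\Cs=(\mathbf{C}\setminus\{0\})^n$ and
$\Log z=(\log|z_1|,\ldots,\log|z_n|)$. We denote by $D$ the open unit
polydisk, by $T=\Log^{-1}(0)$ the unit torus, and by $e_1,\ldots,e_n$ the
standard basis.

Suppose that $\varphi:\Rn\to\mathbf{R}$ is convex, positively homogeneous,
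and nondecreasing in each variable. Then
$\varphi(t)\le\varphi(1,\ldots,1)\max_kt_k^+$, so $\varphi\circ\Log$
extends from $\Cs$ to a unique function $\Phi\in\LL$. We call $\Phi$ an
{\it indicator} and $\varphi$ its {\it convex image}, and we put
$$
\Theta_\Phi=\{a\in\Rn:\ \langle a,t\rangle\le\varphi^+(t)\quad
\forall t\in\Rn\}.
$$
An inequality between plurisubharmonic functions that holds on $\Cs$ holds
on $\Cn$. Hence $\Phi(z^m)=m\Phi(z)$ everywhere, and $\Phi$ depends only
on $|z_1|,\ldots,|z_n|$. By the maximum principle, it is nondecreasing in
each $|z_k|$. The indicators that are locally bounded on
$\Cn\setminus\{0\}$ form the class $\II_0\subset\LL_*$.

\begin{prop}\label{prop:maj}
Let $u\in\LL$ and $x\in\Cn$. The limit (\ref{eq:psi}) exists and is the
convex image of an indicator $\Psi_{u,x}$, and for some constant $C$,
$$
u(x+z)\le\Psi_{u,x}(z)+C\qquad\forall z\in\Cn .
$$
The function $\sup_x\psi_{u,x}$ is also the convex image of an indicator,
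denoted by $\Psi_u$.
\end{prop}

{\it Proof.} The maximum $g(t)$ of $u$ on the polydisk
$\{|z_k-x_k|\le e^{t_k},\ 1\le k\le n\}$ is finite, nondecreasing in each
$t_k$, and convex in $t$ (the three circles theorem). Therefore
$R^{-1}[g(Rt)-g(0)]$ increases with $R>0$, and by (\ref{eq:growth}) its
limit $\psi_{u,x}(t)$ is at most $C_1\max_kt_k^+$. This limit is convex,
positively homogeneous and nondecreasing in each $t_k$. So is
$\sup_x\psi_{u,x}$, which is finite because the bound does not depend on
$x$. Taking $R=1$ gives $u(x+z)\le g(\Log z)\le\Psi_{u,x}(z)+g(0)$ on
$\Cs$, and hence on $\Cn$. \hfill$\Box$

\medskip
The next statement serves only to handle the middle term of
(\ref{eq:main}).

\begin{prop}\label{prop:axes}
(a) If $\Phi\in\II_0$, then $\Phi\ge0$ outside $D$.

(b) If $u\in\LL_*$, then $\Psi_{u,x}$ and $\Psi_u$ belong to $\II_0$.
\end{prop}

{\it Proof.} Every indicator satisfies $\Phi(z)\ge\Phi(z_ke_k)$ and
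$\Phi(e_k)=2\Phi(e_k)$. If $\Phi\in\II_0$, then $\Phi(e_k)=0$, so
$\Phi(z)\ge0$ whenever some $|z_k|\ge1$. This is {\it (a)}.

The complex line $x+\mathbf{C}e_k$ meets $\partial\Omega_j$ for large $j$,
so $u\not\equiv-\infty$ on it. By Proposition~\ref{prop:maj}, the radial
subharmonic function $\zeta\mapsto\Psi_{u,x}(\zeta e_k)$ is not identically
$-\infty$, and is therefore locally bounded for $\zeta\ne0$. Now {\it (b)}
follows from $\Psi_u(z)\ge\Psi_{u,x}(z)\ge\max_k\Psi_{u,x}(z_ke_k)$.
\hfill$\Box$

\section{Masses under rescaling}

We use two facts that belong to the construction of the Monge--Amp\`ere
operator; see \cite{BT} and \cite[\S1 and Corollary 2.3]{D}.

\begin{itemize}
\item[(A)] Let $u$ be a locally bounded plurisubharmonic function on an
open set, or let $u\in\LL_*$. If locally bounded plurisubharmonic functions
$u_j$ decrease to $u$, then the positive measures $(dd^cu_j)^n$ converge
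weakly to $(dd^cu)^n$. In particular, on locally bounded functions the
operator is local and commutes with local biholomorphisms, as it does on
smooth ones.
\item[(B)] If $u$ is plurisubharmonic and locally bounded in $\Cn$, then
$(dd^cu)^n$ has no mass on the coordinate hyperplanes.
\end{itemize}

In the next two propositions, $h:\Rn\to\mathbf{R}$ is any convex,
positively homogeneous function, and $H=h\circ\Log$ on $\Cs$.

\begin{prop}\label{prop:scale}
If $w$ is plurisubharmonic in $\Cs$ and $w-H$ is bounded, then
$$
M(w;\Cs)=M(H;T).
$$
Moreover, $(dd^cH)^n$ is carried by $T$.
\end{prop}

{\it Proof.} Adding a constant to $w$, we may assume $H+c\le w\le H+3c$
with $c>0$. Since $H(z^m)=mH(z)$, the functions (\ref{eq:wm}) satisfy
$$
H+c/m\le w_m\le H+3c/m,
$$
so they decrease to $H$ as $m$ runs through the powers of $3$.

The map $z\mapsto z^m$ is an unramified covering of $\Cs$ with $m^n$
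sheets, and the factor $m^{-1}$ in (\ref{eq:wm}) multiplies the
Monge--Amp\`ere measure by $m^{-n}$. Hence this map pushes $(dd^cw_m)^n$
forward to $(dd^cw)^n$. In particular, for $\chi(t)=(1-|t|)^+$,
$$
\int_{\Cs}\chi(m^{-1}\Log z)\,(dd^cw)^n=
\int_{\Cs}\chi(\Log z)\,(dd^cw_m)^n .
$$
Let $m=3^j\to\infty$. On the left the integrand increases to $1$. On the
right it is a fixed continuous function with compact support in $\Cs$, so
(A) applies. We obtain
$$
M(w;\Cs)=\int_{\Cs}\chi(\Log z)\,(dd^cH)^n<\infty .
$$
As $\chi(\Log z)<1$ off $T$, the case $w=H$ shows that $(dd^cH)^n$ is
carried by $T$. The last integral is therefore $M(H;T)$. \hfill$\Box$

\begin{prop}\label{prop:vol}
$M(H;T)=n!\,\Vol(\Theta)$, where
$\Theta=\{a\in\Rn:\langle a,t\rangle\le h(t)\ \ \forall t\in\Rn\}$.
\end{prop}

{\it Proof.} Let $f$ be the convolution of $h$ with a smooth, compactly
supported probability density. Then $f$ is smooth and convex, and $f-h$ is
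bounded because $h$ is Lipschitz. So Proposition~\ref{prop:scale} applies
to $w=f\circ\Log$. In the coordinates $z_k=e^{t_k+i\theta_k}$ we have
$dd^cw=(2\pi)^{-1}\sum_kd(\partial f/\partial t_k)\wedge d\theta_k$, whence
$$
M(H;T)=M(w;\Cs)=n!\int_{\Rn}\det D^2f\,dt=n!\,\Vol(\nabla f(\Rn)).
$$
The last equality is the usual change of variables. Indeed, $\nabla f$ is
injective on $\{\det D^2f>0\}$, since $f$ is affine on any segment at whose
ends $\nabla f$ takes the same value; and the rest of $\Rn$ has an image of
measure zero, by Sard's theorem.

If $a=\nabla f(t)$, then $\langle a,s\rangle\le f(t+s)-f(t)\le h(s)$ for
all $s$, by the convexity of $f$ and the subadditivity of $h$. Thus
$a\in\Theta$. Conversely, if $a$ is interior to $\Theta$, then
$h(t)-\langle a,t\rangle\ge\epsilon|t|$ for some $\epsilon>0$, so
$f-\langle a,\cdot\rangle$ attains a minimum, and there $\nabla f=a$. The
boundary of the convex set $\Theta$ has measure zero, so
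$\Vol(\nabla f(\Rn))=\Vol(\Theta)$. \hfill$\Box$

\medskip
We now return to $\Cn$, where the function may be unbounded below and its
measure may charge the coordinate hyperplanes.

\begin{theo}\label{theo:bound}
Let $\Phi$ be an indicator, and let $u\in\LL_*$ satisfy $u\le\Phi^++C$ for
some $C\ge0$. Then
$$
M(u;\Cn)\le n!\,\Vol(\Theta_\Phi).
$$
If $\Phi\in\II_0$, equality holds for $u=\Phi$.
\end{theo}

{\it Proof.} The plurisubharmonic functions $u_j=\max\{u,\Phi^+-j\}$
decrease to $u$ and lie between $\Phi^+-j$ and $\Phi^++C$. In particular,
they are locally bounded in $\Cn$. By (B) and
Propositions~\ref{prop:scale} and \ref{prop:vol} with $h=\varphi^+$,
$$
M(u_j;\Cn)=M(u_j;\Cs)=n!\,\Vol(\Theta_\Phi)\qquad\forall j .
$$
The inequality follows from (A), since total mass cannot increase in a weak
limit.

If $u=\Phi\in\II_0$, then $u_j=\Phi^+$ outside $D$ by
Proposition~\ref{prop:axes}{\it (a)}. The measure $(dd^c\Phi^+)^n$ is
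carried by $T$, by Proposition~\ref{prop:scale} and (B). Hence all the
measures $(dd^cu_j)^n$ are carried by the compact set $\overline D$, and no
mass is lost in the limit. \hfill$\Box$

\medskip
Write $\Theta_u$ for the set $\Theta_\Phi$ with $\Phi=\Psi_u$. We have
arrived at the theorem of \cite{R1}.

\begin{theo}\label{theo:main}
If $u\in\LL_*$ and $x\in\Cn$, then
$$
M(u;\Cn)\le M(\Psi_{u,x};\Cn)=n!\,\Vol(\Theta_{u,x})
\le n!\,\Vol(\Theta_u)=M(\Psi_u;\Cn).
$$
\end{theo}

{\it Proof.} By Proposition~\ref{prop:maj}, Theorem~\ref{theo:bound}
applies to $u(x+\cdot)$ and $\Phi=\Psi_{u,x}$, which gives
$M(u;\Cn)\le n!\,\Vol(\Theta_{u,x})$. The two equalities follow from
Proposition~\ref{prop:axes}{\it (b)} and the second part of
Theorem~\ref{theo:bound}. Finally, $\Theta_{u,x}\subset\Theta_u$.
\hfill$\Box$

\medskip
{\it Remark 1.} The definition of $\LL_*$ in \cite{R1} is worded with a
lower bound on $\partial\Omega_j$; the proofs there, like the construction
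in \cite{D}, use it near $\partial\Omega_j$. The difference plays no role
above. We have used only that $u$ is finite on $\partial\Omega_j$ and that
$(dd^cu)^n$ is the limit described in (A). The inequality
$M(u;\Cn)\le n!\,\Vol(\Theta_{u,x})$ needs only the second property, so it
holds for every $u\in\LL$ in the domain of definition of the
Monge--Amp\`ere operator in the sense of \cite{Bl}.

\medskip
{\it Remark 2.} Let $P:\Cn\to\mathbf{C}^N$ be a polynomial mapping with
finitely many zeros, and let $\Gamma$ be the convex hull of the origin and
the exponents occurring in $P$. The support function of $\Gamma$ is the
convex image of an indicator $\Phi$ with $\Theta_\Phi=\Gamma$ and
$\log|P|\le\Phi+C$. Theorem~\ref{theo:bound} gives
$M(\log|P|;\Cn)\le n!\,\Vol(\Gamma)$. For $N=n$ the left-hand side counts
the zeros of $P$ with multiplicities, and this is Kouchnirenko's bound.

\medskip
{\it Remark 3.} Points $a\in\Theta_{u,x}$ satisfy
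$0\le a_k\le\psi_{u,x}^+(e_k)$ and
$\langle a,b\rangle\le\psi_{u,x}^+(b)$. Thus $\Theta_{u,x}$ lies in a box
and, when all $b_k>0$, in a simplex, so that
$$
M(u;\Cn)\le n!\prod_{k=1}^n\psi_{u,x}^+(e_k),\qquad
M(u;\Cn)\le\frac{[\psi_{u,x}^+(b)]^n}{b_1\cdots b_n}.
$$
These are the bounds that \cite{R1} expresses through the multitype of $u$
and its directional Lelong numbers at infinity.

\end{document}
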